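\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dks}{\mathrm{d}_{\mathrm{KS}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the critical magnetization laws for the Ising model on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give short proofs of the two theorems of Prodromidis and Sly that identify the limiting law of the magnetization of the critical Ising model, on random $d$-regular graphs for every $d\ge3$ and on $G(n,d/n)$ for every $d>1$. The proofs use no small subgraph conditioning, no planted measure and no limit theorem for cycle counts.

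For regular graphs, Wick's formula reduces the second moment of the characteristic function to a three-dimensional integral, and Griffiths' inequalities keep the partition function from being too small. For Erd\H{o}s--R\'enyi graphs, an exact identity writes the model as a mixture of high-temperature spin glasses in a weak field. One counting lemma then shows that their partition functions are close to products over paths and cycles.
\end{abstract}

\section{Introduction}

At the critical point of the Curie--Weiss model on $n$ spins, the magnetization $m=\sum_u\sigma_u$ has order $n^{3/4}$, and the limit of $mn^{-3/4}$ has density proportional to $\exp(-x^4/12)$ (see \cite{SG,EN}). One may ask what survives when the complete graph is replaced by a random one. This was studied in \cite{KLS} for Erd\H{o}s--R\'enyi graphs of diverging degree, and in \cite{Can} for the annealed model on random regular graphs. For the quenched model with bounded average degree, the answer was found by Prodromidis and Sly \cite{PS}.

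To state it, let $\mu_n$ be the law of $mn^{-3/4}$ under the Ising measure of a random graph $G$ on $n$ vertices. This is a random probability measure on $\R$. Set
\[
\dks(\mu,\mu'):=\sup_{y\in\R}|\mu((-\infty,y])-\mu'((-\infty,y])|.
\]
The $1$-Wasserstein distance $\mathcal W_1$ between two random measures is the infimum of $\E\,\dks$ over all their couplings.

\begin{thm}[\cite{PS}]\label{thm-reg}
Let $d\ge3$, let $G$ be a uniformly random $d$-regular graph, and let $\tanh\beta=1/(d-1)$. Then $\mathcal W_1(\mu_n,\mu_\reg)\to0$, where $\mu_\reg$ is the deterministic measure with density proportional to
\[
\exp\left(-\frac{(d-1)(d-2)}{12d^2}\,x^4\right).
\]
\end{thm}

On Erd\H{o}s--R\'enyi graphs, some of the randomness of the graph remains in the limit.

\begin{thm}[\cite{PS}]\label{thm-ER}
Let $d>1$, let $G\sim G(n,d/n)$, and let $\tanh\beta=1/d$. For $\theta\in\R$, let $\mu^{(\theta)}$ have density proportional to
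\[
\exp\left(\frac{\theta x^2}{\sqrt{2(d-1)}}-\left(\frac1{4(d-1)}+\frac1{12}\right)x^4\right).
\]
Then $\mathcal W_1(\mu_n,\mu^{(X)})\to0$, where $X\sim N(0,1)$.
\end{thm}

The proofs in \cite{PS} restrict the partition function to each value of $m$ and find its first two moments up to a factor $1+o(1)$. For regular graphs this takes Laplace's method over the edge statistics of two configurations, with an expansion and a Hessian determinant checked by computer algebra. The variance is then explained by the Small Subgraph Conditioning Method \cite{RW,Janson}, which requires the limiting cycle counts under both the original and a planted measure. For $G(n,d/n)$, Prodromidis and Sly discovered that long paths also contribute. They therefore extend the method, and prove joint limit theorems for paths and cycles under both measures. Our aim is to prove both theorems without these steps.

In the regular case, the characteristic function of $\mu_n$ is a ratio $Z_\lambda/Z$ of two partition functions. Short cycles affect both in the same way, so there is no need to identify their effect. We show directly that $Z_\lambda-\phi(\lambda)Z$ is small in $L^2$, where $\phi$ is the characteristic function of $\mu_\reg$. For this we write moments as Gaussian integrals, a representation known in physics \cite{BCP}. The maximum of the integrand is located by Bonami's inequality \cite{Bonami}; a related use of operator norms in second moment calculations appears in \cite{GSV}. It then remains to show that $Z$ is rarely much smaller than its mean. Here we adapt Talagrand's lower tail argument for the Sherrington--Kirkpatrick (SK) model \cite[Chapter 2]{Tal}, with Griffiths' inequalities in place of convexity.

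In the Erd\H{o}s--R\'enyi case, we split off a Curie--Weiss interaction and linearize it by the usual Gaussian transform, as in \cite{EN}. What is left is a spin glass with independent centered couplings, strictly inside its high-temperature phase, in a field of order $n^{-1/4}$. We treat it by the expansion that Aizenman, Lebowitz and Ruelle \cite{ALR} used for the SK model. The closest earlier work is that of Dey and Wu \cite{DW}, who showed for the SK model and its diluted version that, in a field of this order, paths contribute alongside cycles. To truncate the expansion, we use the device of bounding a random polynomial on a larger disc, as in \cite{BCG}.

We borrow ideas from these works but assume none of their results. Besides textbook probability, we rely only on Griffiths' inequalities and on the basic properties of the configuration model, all recalled in Section~\ref{sec-prelim}. Section~\ref{sec-main} derives the theorems from two statements, which are proved in Sections~\ref{sec-mom} and~\ref{sec-paths}.

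\section{Preliminaries}\label{sec-prelim}

Throughout, $d$ is fixed and $n$ is large. Constants never depend on $n$. We write $o_\PR(1)$ for a sequence tending to $0$ in probability, and $O_\PR(1)$ for a tight sequence. The symbol $\Av$ denotes the average over independent uniform signs.

\subsection{Definitions}

For an edge $e=uv$, put $\sigma_e=\sigma_u\sigma_v$. The Ising measure of a multigraph $G$ on $\{1,\dots,n\}$ gives $\sigma\in\{-1,1\}^n$ probability proportional to
\[
\prod_{e\in G}\exp(\beta\sigma_e)\ \propto\ \prod_{e\in G}(1+\sigma_e\tanh\beta).
\]
We write $\langle\cdot\rangle_G$ for its expectation. \emph{Griffiths' inequalities} \cite{Gr,KS} imply that for $\beta\ge0$ the correlation $\langle\sigma_u\sigma_v\rangle_G$ is nonnegative, and does not decrease when edges are added to $G$.

In the \emph{configuration model}, each vertex carries $d$ half-edges, $N=dn$ is even, and $G$ is a uniform choice among the $(N-1)!!$ perfect matchings of the half-edges. We regard $G$ as a set of pairs of half-edges. The resulting multigraph is simple with probability bounded away from $0$, and conditionally on this event it is a uniform $d$-regular graph \cite{Bol}.

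\subsection{Means and variances in regular graphs}

Let $\xi_1,\dots,\xi_n$ be centered and jointly Gaussian. Wick's formula expands $\E\prod_u\xi_u^d$ as a sum over the matchings of the half-edges. Hence, in the configuration model,
\begin{equation}\label{wick}
\E\prod_{uv\in G}\Cov(\xi_u,\xi_v)=\frac1{(N-1)!!}\,\E\prod_{u=1}^n\xi_u^d.
\end{equation}
Next, fix $j,k\ge0$, let $g=(g_0,\dots,g_k)$ be a standard Gaussian vector, and let $F$ be a homogeneous polynomial of degree $N+2j$. Substitute $g=g_0\cdot(1,y)$ and integrate over $g_0$. Since $\E|g_0|^{N+2j+k}=(1+o(1))N^{j+k/2}(N-1)!!$, we get
\begin{equation}\label{radial}
\frac{\E F(g)}{(N-1)!!}=(1+o(1))\frac{N^{j+k/2}}{(2\pi)^{k/2}}\int_{\R^k}\frac{F(1,y)\dd y}{(1+|y|^2)^{(N+2j+k+1)/2}}.
\end{equation}

We also need a standard inequality of Efron--Stein type. A \emph{random switching} $G'$ of $G$ is obtained by choosing two distinct pairs $e_1,e_2\in G$ uniformly, and rematching their four half-edges in one of the two other ways, chosen uniformly.

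\begin{lem}\label{poincare}
Every real function $f$ of the matching satisfies $\Var f(G)\le N\,\E(f(G')-f(G))_+^2$.
\end{lem}

\begin{proof}
Generate $G$ from a uniform ordering $\pi$ of the half-edges by pairing $\pi_1$ with $\pi_2$, $\pi_3$ with $\pi_4$, and so on. Let $f_i(\pi)=\E[f\mid\pi_1,\dots,\pi_i]$. Fix $i$, and obtain $\pi'$ from $\pi$ by exchanging position $i$ with a uniform position in $\{i,\dots,N\}$. Given $\pi_1,\dots,\pi_{i-1}$, both orderings are uniform, $\pi_i'$ is independent of $\pi$, and $\pi_i$ is independent of $\pi'$. In particular, $f_i(\pi')-f_i(\pi)=\E[f(\pi')-f(\pi)\mid\pi_1,\dots,\pi_i,\pi_i']$. Therefore
\[
2\,\E(f_i-f_{i-1})^2=\E(f_i(\pi')-f_i(\pi))^2\le\E(f(\pi')-f(\pi))^2\le\E(f(G')-f(G))^2.
\]
The last step holds because exchanging two given positions either preserves the matching or performs a random switching. Sum over $i$, and use that $(G,G')$ is exchangeable.
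\end{proof}

\section{Proofs of main Theorems}\label{sec-main}

\subsection{Proof of Theorem \ref{thm-reg}}

The claim is that $\dks(\mu_n,\mu_\reg)=o_\PR(1)$, so it suffices to prove it in the configuration model. Let $t=\tanh\beta=1/(d-1)$. For a full or partial matching $G$ and $\lambda\in\R$, set
\[
Z_\lambda(G)=\Av\Big[\exp(i\lambda mn^{-3/4})\prod_{e\in G}(1+t\sigma_e)\Big],\qquad Z=Z_0.
\]
By spin-flip symmetry $Z_\lambda$ is real, and $Z_\lambda/Z$ is the characteristic function of $\mu_n$. Let $\phi$ be that of $\mu_\reg$. Finally, set
\[
D(G)=\sum_{e\in G}(Z(G)-Z(G-e))^2.
\]
The following lemma is proved in subsection~\ref{sec-mom-reg}.

\begin{lem}\label{mom-reg}
There are constants $c_1,c_2>0$ such that, for all fixed $\lambda,\lambda'\in\R$,
\[
n^{-1/4}\,\E Z\to c_1,\qquad n^{-1/2}\,\E(Z_\lambda Z_{\lambda'})\to c_2\,\phi(\lambda)\phi(\lambda'),\qquad \E D=O(n^{1/2}).
\]
\end{lem}

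From it we will deduce a lower bound on $Z$.

\begin{prop}\label{lower}
We have $n^{1/4}/Z=O_\PR(1)$.
\end{prop}

We first show how these two statements give the theorem.

\begin{proof}[Proof of Theorem \ref{thm-reg}]
Expanding the square and using Lemma~\ref{mom-reg}, we find that
\[
\E(Z_\lambda-\phi(\lambda)Z)^2=o(n^{1/2}).
\]
By Proposition~\ref{lower}, $Z_\lambda/Z\to\phi(\lambda)$ in probability for every $\lambda$. For smooth, compactly supported $h$, Fourier inversion and dominated convergence give
\[
\E\left|\int h\dd\mu_n-\int h\dd\mu_\reg\right|\le\frac1{2\pi}\int|\hat h(\lambda)|\ \E\left|\frac{Z_\lambda}{Z}-\phi(\lambda)\right|\dd\lambda\to0.
\]
So $\mu_n\to\mu_\reg$ weakly, in probability. As $\mu_\reg$ has no atoms, $\dks(\mu_n,\mu_\reg)=o_\PR(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
For a perfect matching $H$ and $e\in H$, let
\[
c_H(e)=\log\frac{Z(H)}{Z(H-e)}=\log\big(1+t\langle\sigma_e\rangle_{H-e}\big)\in[0,\log2],
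\]
and let $c_H(e)=0$ for $e\notin H$. Since $c_H(e)\le Z(H)/Z(H-e)-1$ and $Z(H-e)\ge Z(H)/2$, we have $\sum_ec_H(e)^2\le4D(H)/Z(H)^2$. Apply the Paley--Zygmund inequality to $Z$ and Markov's inequality to $D$. By Lemma~\ref{mom-reg}, there are constants $\delta,K>0$ such that
\[
\mathcal A=\Big\{H:\ Z(H)\ge\delta n^{1/4},\ \ \sum_ec_H(e)^2\le K\Big\}
\]
has probability at least $\delta$.

We can pass from $H$ to any other perfect matching $G$ by deleting the pairs of $H\setminus G$ one at a time, and then adding those of $G\setminus H$. By Griffiths' inequalities, deleting $e$ lowers $\log Z$ by at most $c_H(e)$, and adding a pair does not lower it. Hence
\[
Z(G)\ge\delta n^{1/4}\exp(-f(G)),\qquad\text{where}\quad f(G)=\min_{H\in\mathcal A}\ \sum_{e\notin G}c_H(e)\ge0.
\]
It is enough to prove that $\E f=O(1)$. Let $H=H(G)$ attain the minimum. If a random switching removes $e_1$ and $e_2$, then $f(G')-f(G)\le c_H(e_1)+c_H(e_2)$. Given $G$, each $e_i$ is uniform among $N/2$ pairs, so $\E\,c_H(e_i)^2\le2K/N$. Lemma~\ref{poincare} now gives $\Var f\le8K$. Since $f$ vanishes on $\mathcal A$, we conclude that $\delta(\E f)^2\le\Var f\le8K$.
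\end{proof}

\subsection{Proof of Theorem \ref{thm-ER}}\label{sec-main-ER}

We begin by centering the couplings. Let $p=d/n$, and let $b\in(0,\beta)$ solve the equation $p\tanh(\beta-b)=(1-p)\tanh b$. It gives first $b=O(1/n)$ and then, as $p\tanh\beta=1/n$, that $b=1/n+O(n^{-2})$. For each edge $e$ of the complete graph $K_n$, set
\[
\omega_e=\tanh(\beta\mathbf 1_{e\in G}-b).
\]
These variables are i.i.d., and
\begin{equation}\label{omega}
\E\omega_e=0,\qquad|\omega_e|\le\frac1d,\qquad\nu:=\E\omega_e^2=\frac{1+o(1)}{dn}.
\end{equation}
Since $\sum_{e\in K_n}\sigma_e=(m^2-n)/2$, the Ising measure of $G$ is proportional to
\[
\exp(bm^2/2)\,W(\sigma),\qquad\text{where}\quad W(\sigma)=\prod_{e\in K_n}(1+\omega_e\sigma_e).
\]
Note that $W(\sigma)>0$ and $\E W(\sigma)=1$ for every $\sigma$.

For $x\in\R$, put $h=xn^{-1/4}$, let $P_x$ be the law of $n$ independent spins of mean $\tanh h$, and let $q_n(x)=(\cosh h)^n\exp(-h^2/(2b))$. Then $q_n(x)P_x(\sigma)=2^{-n}\exp(hm-h^2/(2b))$, whose integral over $x$ is proportional to $\exp(bm^2/2)$. So the Ising measure is exactly the $\sigma$-marginal of the probability measure
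\[
Q_n(\mathrm dx,\sigma)=\frac1{T_n}\,q_n(x)P_x(\sigma)W(\sigma)\dd x,
\]
where
\[
T_n=\int q_n(x)L_n(x)\dd x,\qquad L_n(x)=\sum_\sigma P_x(\sigma)W(\sigma).
\]
We have $\log q_n(x)=n(\log\cosh h-h^2/2)+O(h^2)$. The expression in parentheses is $-h^4/12+O(h^6)$ near $0$, and is at most $-c\min(h^2,h^4)$ on all of $\R$ for some $c>0$. Also $n\min(h^2,h^4)\ge x^2-1$. Thus, for large $n$,
\begin{equation}\label{qn}
q_n(x)\le C\exp(-cx^2/2)\quad\text{for all }x,\qquad\text{and}\qquad q_n(x)\to q(x):=\exp(-x^4/12).
\end{equation}

The graph enters the $x$-marginal of $Q_n$ only through $L_n$. The next proposition, proved in Section~\ref{sec-paths}, describes this function. Set $\eta=\frac1{2(d-1)}$.

\begin{prop}\label{approx}
There are functions $\Pi_n>0$ and $Y_n$ of the graph, with $\log\Pi_n=O_\PR(1)$ and $Y_n\to N(0,\eta)$ in distribution, such that for every fixed $x$,
\[
L_n(x)=M_n(x)+o_\PR(1),\qquad\text{where}\quad M_n(x)=\Pi_n\exp\left(x^2Y_n-\eta x^4/2\right).
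\]
Moreover, $\E L_n(x)^2=O(1)$ for every fixed $x$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-ER}]
Let $X_n=Y_n/\sqrt\eta$, so that $qM_n$ is proportional to the density of $\mu^{(X_n)}$. The variables $M_n^*=\sup_xM_n(x)\le\Pi_n\exp(Y_n^2/(2\eta))$ are tight. For fixed $R$, the quantity
\[
\E\big[\,|L_n(x)-M_n(x)|\,\mathbf 1_{M_n^*\le R}\big]
\]
is at most $1+R$. It tends to $0$ for each $x$, since the variable inside is $o_\PR(1)$ and bounded in $L^2$. By \eqref{qn} and dominated convergence, and since $R$ is arbitrary, $\int q_n|L_n-M_n|\dd x=o_\PR(1)$. As $\int|q_n-q|\dd x\to0$, we obtain
\[
\int|q_nL_n-qM_n|\dd x=o_\PR(1).
\]
The logarithm of $\int qM_n\dd x$ is tight, because $\log\Pi_n$ and $Y_n$ are. Consequently $1/T_n=O_\PR(1)$, and the $x$-marginal of $Q_n$ is within $o_\PR(1)$ of $\mu^{(X_n)}$ in total variation.

Next we compare $x$ with $mn^{-3/4}$. Under $P_x$, the latter has mean $x+o(1)$ and variance at most $n^{-1/2}$. So for $\varepsilon>0$, by $\E W(\sigma)=1$ and \eqref{qn},
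\[
\E\big[T_n\,Q_n(|mn^{-3/4}-x|>\varepsilon)\big]=\int q_n(x)\,P_x(|mn^{-3/4}-x|>\varepsilon)\dd x\to0.
\]
Hence $Q_n(|mn^{-3/4}-x|>\varepsilon)=o_\PR(1)$. If $S_n$ is the maximum of the density of $\mu^{(X_n)}$, it follows that $\dks(\mu_n,\mu^{(X_n)})\le\varepsilon S_n+o_\PR(1)$. Since $S_n$ is tight and $\varepsilon$ is arbitrary, $\E\,\dks(\mu_n,\mu^{(X_n)})\to0$.

Finally, couple the graphs with $X\sim N(0,1)$ so that $X_n\to X$ almost surely. The map $\theta\mapsto\mu^{(\theta)}$ is continuous in total variation, so $\E\,\dks(\mu^{(X_n)},\mu^{(X)})\to0$.
\end{proof}

\section{Moment calculations}\label{sec-mom}

\subsection{Regular Graphs}\label{sec-mom-reg}

Here we prove Lemma~\ref{mom-reg}. Let $s=\sqrt t$, and let $\tau,\tau'$ be independent uniform signs. For $g\in\R^4$ and $y\in\R^3$, set
\[
\xi(g)=g_0+s\tau g_1+s\tau'g_2+t\tau\tau'g_3,\qquad\Lambda(y)=\frac{\Av|\xi(1,y)|^d}{(1+|y|^2)^{d/2}}.
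\]
The moments will be integrals dominated by $\Lambda^n$, so we start with the maximum of $\Lambda$.

\begin{lem}\label{max}
\begin{enumerate}
\item For every $\delta>0$, $\sup_{|y|\ge\delta}\Lambda(y)<1$.
\item Let $\kappa=\frac{d^2(d-2)}{12(d-1)}$ and $\kappa'=\frac{d(1-t)}2$. As $(y_1,y_2,z)\to0$,
\[
\log\Lambda(y_1,y_2,y_1y_2+z)=-(1+o(1))\left(\kappa y_1^4+\kappa y_2^4+\kappa'z^2\right).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\|\cdot\|_d$ for the $L^d$ norm with respect to $\Av$. We need Bonami's two-point inequality in its strict form,
\begin{equation}\label{bonami}
\|\alpha+\tau z\|_d^2<\alpha^2+(d-1)z^2\qquad(\alpha\in\R,\ z\ne0),
\end{equation}
and recall the proof. The case $\alpha=0$ is clear. Otherwise, let $I(z)=\Av|\alpha+\tau z|^d$. For $z\ne0$, the strict Jensen inequality gives
\[
(I^{2/d})''\le\tfrac2dI^{2/d-1}I''=2(d-1)I^{2/d-1}\Av|\alpha+\tau z|^{d-2}<2(d-1).
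\]
Since $I'(0)=0$, integrating twice proves \eqref{bonami}.

Now write $\xi(g)=U+s\tau'V$ with $U=g_0+s\tau g_1$ and $V=g_2+s\tau g_3$, and recall that $(d-1)s^2=1$. Using \eqref{bonami} in $\tau'$, then the triangle inequality, then \eqref{bonami} in $\tau$,
\[
\|\xi(g)\|_d^2\le\|U^2+V^2\|_{d/2}\le\|U\|_d^2+\|V\|_d^2\le|g|^2.
\]
The first inequality is strict unless $g_2=g_3=0$, and the last is strict if $g_1\ne0$. Statement~1 follows by compactness of the set of unit vectors with $|(g_1,g_2,g_3)|\ge\delta|g_0|$.

For statement 2, call the left side $\Psi(y_1,y_2,z)$. It is smooth near $0$. When $y_3=y_1y_2+z$,
\[
\xi(1,y)=(1+s\tau y_1)(1+s\tau'y_2)+t\tau\tau'z,\qquad1+|y|^2=(1+y_1^2)(1+y_2^2)+2y_1y_2z+z^2.
\]
Both factorize at $z=0$. So $\Psi(y_1,y_2,0)=\psi(y_1)+\psi(y_2)$, where
\begin{align*}
\psi(x)&=\log\left(1+\tfrac d2x^2+\tbinom d4t^2x^4+O(x^6)\right)-\tfrac d2\log(1+x^2)\\
&=\left(\tbinom d4t^2-\tfrac{d^2}8+\tfrac d4\right)x^4+O(x^6)=-\kappa x^4+O(x^6).
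\end{align*}
Next, let $\chi(x)=\Av[\tau(1+s\tau x)^{d-1}]/\Av(1+s\tau x)^d=x/s+O(|x|^3)$. Then
\[
\partial_z\Psi(y_1,y_2,0)=dt\,\chi(y_1)\chi(y_2)-\frac{d\,y_1y_2}{(1+y_1^2)(1+y_2^2)}=O(y_1^4+y_2^4).
\]
Lastly, $\partial_z^2\Psi(0,0,0)=d(d-1)t^2-d=-2\kappa'$. Taylor's formula in $z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mom-reg}]
We start with the second moment. Let $g$ be standard Gaussian in $\R^4$. For two configurations $\sigma,\sigma'$, let $\xi_u$ be the value of $\xi(g)$ at $(\tau,\tau')=(\sigma_u,\sigma'_u)$. For $e=uv$,
\begin{equation}\label{cov}
\Cov(\xi_u,\xi_v)=1+t\sigma_e+t\sigma'_e+t^2\sigma_e\sigma'_e=(1+t\sigma_e)(1+t\sigma_e').
\end{equation}
Apply \eqref{wick} and average over $\sigma,\sigma'$. The average factorizes over the vertices, giving
\[
\E(Z_\lambda Z_{\lambda'})=\frac{\E\,\Phi_n(g)^n}{(N-1)!!},\qquad\Phi_n(g)=\Av\left[\exp\big(i(\lambda\tau+\lambda'\tau')n^{-3/4}\big)\,\xi(g)^d\right].
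\]
Put $\Lambda_n(y)=\Phi_n(1,y)/(1+|y|^2)^{d/2}$, so that $|\Lambda_n|\le\Lambda$. By \eqref{radial},
\begin{equation}\label{integral}
\E(Z_\lambda Z_{\lambda'})=(1+o(1))\left(\frac N{2\pi}\right)^{3/2}\int_{\R^3}\frac{\Lambda_n(y)^n}{(1+|y|^2)^2}\dd y.
\end{equation}
Fix a small $\delta>0$. By Lemma~\ref{max}, the region $|y|\ge\delta$ contributes an exponentially small amount. On $|y|<\delta$, substitute
\[
y=\big(n^{-1/4}x_1,\ n^{-1/4}x_2,\ n^{-1/2}(x_1x_2+x_3)\big),\qquad\mathrm dy=n^{-1}\dd x,
\]
and let $J(x)=\kappa x_1^4+\kappa x_2^4+\kappa'x_3^2$. By Lemma~\ref{max}, $\Lambda(y)^n\le\exp(-J(x)/2)$ in this region, and $\Lambda(y)^n\to\exp(-J(x))$ for fixed $x$.

The ratio $\Lambda_n(y)/\Lambda(y)$ is the mean of $\exp(i(\lambda\tau+\lambda'\tau')n^{-3/4})$ when $(\tau,\tau')$ has weights proportional to $\xi(1,y)^d>0$. Under these weights, $\tau$ and $\tau'$ have means $sd\,y_1+O(|y|^2)$ and $sd\,y_2+O(|y|^2)$. So for fixed $x$ the ratio is $1+i\,sd\,(\lambda x_1+\lambda'x_2)/n+o(1/n)$. By dominated convergence,
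\[
n^{-1/2}\,\E(Z_\lambda Z_{\lambda'})\to\left(\frac d{2\pi}\right)^{3/2}\int_{\R^3}\exp\big(i\,sd\,(\lambda x_1+\lambda'x_2)-J(x)\big)\dd x.
\]
This integral factorizes. Since $\kappa/(sd)^4=\frac{(d-1)(d-2)}{12d^2}$, the limit is $c_2\phi(\lambda)\phi(\lambda')$ with $c_2>0$.

From now on $\lambda=\lambda'=0$. For the first moment, use $\xi_u=g_0+s\sigma_ug_1$ in \eqref{wick}. The same steps, restricted to the first coordinate axis, give
\[
n^{-1/4}\,\E Z=(1+o(1))\,n^{-1/4}\sqrt{\frac N{2\pi}}\int_\R\frac{\Lambda_n(y_1,0,0)^n}{1+y_1^2}\dd y_1\to\sqrt{\frac d{2\pi}}\int_\R\exp(-\kappa x^4)\dd x.
\]

It remains to bound $\E D$. Since $Z(G)-Z(G-e)=\Av[t\sigma_e\prod_{e'\in G-e}(1+t\sigma_{e'})]$,
\[
D(G)=\frac{\partial}{\partial\rho}\bigg|_{\rho=1}\Av\prod_{e\in G}\left(1+t\sigma_e+t\sigma_e'+\rho\,t^2\sigma_e\sigma_e'\right).
\]
The factors are the covariances \eqref{cov} when $g_3$ is given variance $\rho$. Differentiating the density of $g_3$, we get
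\[
\E D=\frac{\E[(g_3^2-1)\Phi_n(g)^n]}{2\,(N-1)!!}\le\frac{\E[g_3^2\,\Phi_n(g)^n]}{2\,(N-1)!!},
\]
as the dropped term is $-\frac12\E Z^2$. By \eqref{radial} with $j=1$, the effect of $g_3^2$ is to insert the factor $Ny_3^2/(1+|y|^2)$ in the integral \eqref{integral}. This factor is at most $N$, which is harmless on $|y|\ge\delta$. It is also at most $d(x_1x_2+x_3)^2$, which is integrable against $\exp(-J(x)/2)$. Hence $\E D=O(n^{1/2})$.
\end{proof}

\subsection{Erd\H{o}s--R\'enyi Graphs}\label{sec-mom-ER}

We return to the setting of subsection~\ref{sec-main-ER}. Identify a subgraph $H$ of $K_n$ with its set of edges. Write $|H|$ for their number, $V(H)$ for the set of their endpoints, and $\partial H$ for the set of vertices of odd degree. Given a deterministic sequence $a=O(n^{-1/4})$, define
\[
\omega_H=\prod_{e\in H}\omega_e,\qquad w_H=a^{|\partial H|}\omega_H.
\]
Expanding the product $W(\sigma)$ shows that
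\begin{equation}\label{expansion}
L_n(x)=\sum_Hw_H\qquad\text{when }a=\tanh(xn^{-1/4}).
\end{equation}
By \eqref{omega}, the $w_H$ are orthogonal in $L^2$, and $\E w_H^2=\nu^{|H|}a^{2|\partial H|}$. Fix $r$ with $1<r<\sqrt d$. The following bound shows that large subgraphs are negligible.

\begin{lem}\label{tail}
There is a constant $C$ such that for all large $n$, all $k\ge0$, and every deterministic family $\mathcal H$ of subgraphs with at least $k$ edges each,
\[
\E\Big(\sum_{H\in\mathcal H}w_H\Big)^2=\sum_{H\in\mathcal H}\E w_H^2\le Cr^{-2k}.
\]
\end{lem}

\begin{proof}
It suffices to bound $\sum_Hr^{2|H|}\E w_H^2$. Let $\tau_1,\dots,\tau_n$ be independent signs of mean $a^2$, with sum $S$, and let $g\sim N(0,1)$ be independent of them. By $1+z\le\exp(z)$ and Hoeffding's lemma,
\begin{align*}
\sum_Hr^{2|H|}\E w_H^2&=\E\prod_{uv\in K_n}(1+r^2\nu\,\tau_u\tau_v)\le\E\exp(r^2\nu S^2/2)\\
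&=\E\exp(r\sqrt\nu\,gS)\le\E\exp\left(r\sqrt\nu\,na^2g+r^2\nu n\,g^2/2\right).
\end{align*}
This is bounded, because $\sqrt\nu\,na^2=O(1)$ and $r^2\nu n\to r^2/d<1$.
\end{proof}

\section{Sums over cycles and paths}\label{sec-paths}

This section proves Proposition~\ref{approx}, with the notation of subsection~\ref{sec-mom-ER}. Let $\mathcal P$ be the set of paths in $K_n$ with at least one edge, and $\mathcal C$ the set of cycles. All the combinatorics we need is in the next lemma. Call a tuple of subgraphs \emph{good} if its members are paths or cycles, any two of them are equal or vertex-disjoint, and every path in it occurs exactly twice.

\begin{lem}\label{count}
Fix $j$ and $k$. The sum of $|\E(w_{H_1}\cdots w_{H_j})|$, over all tuples of nonempty connected subgraphs with at most $k$ edges each that are not good, tends to $0$.
\end{lem}

\begin{proof}
Let $U=\bigcup_iH_i$. The expectation vanishes unless each edge of $U$ lies in at least two of the $H_i$, so assume this. By \eqref{omega}, its absolute value is then at most $\nu^{|U|}|a|^{\sum_i|\partial H_i|}$. Up to relabeling the vertices there are $O(1)$ tuples, and each has at most $n^{|V(U)|}$ relabelings. Together, these relabelings contribute $O(\prod_\Gamma n^{\alpha(\Gamma)})$, where $\Gamma$ runs over the components of $U$ and
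\[
\alpha(\Gamma)=|V(\Gamma)|-|\Gamma|-\frac14\sum_{i:\,H_i\subseteq\Gamma}|\partial H_i|.
\]

Suppose $\Gamma$ is a tree. It contains at least two of the $H_i$, and each of them has at least two leaves, so $\alpha(\Gamma)\le0$. Equality requires that there be exactly two, both paths. Since every edge is covered twice, both then equal $\Gamma$.

Suppose $\Gamma$ is not a tree. Then $|V(\Gamma)|\le|\Gamma|$, so again $\alpha(\Gamma)\le0$. Equality requires that $\Gamma$ have exactly one cycle and that each $H_i\subseteq\Gamma$ have only even degrees. Each such $H_i$ then equals that cycle.

So for a tuple that is not good, $\sum_\Gamma\alpha(\Gamma)<0$.
\end{proof}

Our first application replaces the sum \eqref{expansion} by a product.

\begin{lem}\label{product}
We have $\sum_Hw_H=\prod_{\gamma\in\mathcal P\cup\mathcal C}(1+w_\gamma)+o_\PR(1)$.
\end{lem}

\begin{proof}
Below, $\gamma$ ranges over $\mathcal P\cup\mathcal C$. Define $A_k$ and $B_k$ by
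\[
A_k=\sum_{|H|=k}w_H,\qquad B(z)=\prod_\gamma\big(1+w_\gamma z^{|\gamma|}\big)=\sum_kB_kz^k.
\]
We must show that $\sum_k(A_k-B_k)=o_\PR(1)$.

First fix $k$. The weight $w_H$ is the product of the weights of the components of $H$. So the terms of $B_k$ that come from pairwise vertex-disjoint $\gamma$'s are exactly the terms of $A_k$ in which all components are paths or cycles. Let $A_k'$ and $B_k'$ be the sums of the remaining terms. Each term of $A_k'$ has a component that is neither a path nor a cycle, and each term of $B_k'$ contains two distinct $\gamma$'s that meet. Thus $\E(A_k')^2$ and $\E(B_k')^2$ expand into sums over tuples, of at most $2k$ members, that are not good. By Lemma~\ref{count}, $A_k-B_k=A_k'-B_k'\to0$ in $L^2$.

Now we bound the tails. Lemma~\ref{tail} gives $\E(\sum_{k\ge K}A_k)^2\le Cr^{-2K}$. Fix $\rho\in(1,r)$. Since $|1+\zeta|\le\exp(\operatorname{Re}\zeta+|\zeta|^2/2)$ for every complex $\zeta$,
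\[
\max_{|z|=\rho}\log|B(z)|\le R_n:=\sum_k\rho^k\Big|\sum_{|\gamma|=k}w_\gamma\Big|+\frac12\sum_k\rho^{2k}\sum_{|\gamma|=k}w_\gamma^2.
\]
By Lemma~\ref{tail}, $\E R_n=O(1)$, and by Cauchy's estimate, $|B_k|\le\exp(R_n)\rho^{-k}$ for all $k$. So both tails $\sum_{k\ge K}A_k$ and $\sum_{k\ge K}B_k$ tend to $0$ in probability as $K\to\infty$, uniformly in large $n$. The lemma follows.
\end{proof}

The second application produces the Gaussian variable in Theorem~\ref{thm-ER}. Set
\[
Y_n=\frac1{\sqrt n}\sum_{\gamma\in\mathcal P}\omega_\gamma,\qquad V_n=\frac1n\sum_{\gamma\in\mathcal P}\omega_\gamma^2.
\]

\begin{lem}\label{clt}
We have $Y_n\to N(0,\eta)$ in distribution and $V_n\to\eta$ in probability.
\end{lem}

\begin{proof}
Take $a=n^{-1/4}$, so that $Y_n=\sum_{\mathcal P}w_\gamma$ and $V_n=\sum_{\mathcal P}w_\gamma^2$. Let $Y_{n,k}$ and $V_{n,k}$ be the same sums over paths with at most $k$ edges. There are $(\frac12+o(1))n^{\ell+1}$ paths with $\ell$ edges avoiding any given bounded set of vertices, and each has $\E w_\gamma^2=\nu^\ell/n$. Summing over $j$-tuples of vertex-disjoint paths with at most $k$ edges, we therefore get
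\[
\sum\E\big(w_{\gamma_1}^2\cdots w_{\gamma_j}^2\big)\to\eta_k^j,\qquad\text{where}\quad\eta_k=\frac12\sum_{\ell=1}^kd^{-\ell}.
\]
By Lemma~\ref{count}, only good tuples contribute to the limiting moments. A good tuple of paths amounts to a pairing of the indices and a choice of vertex-disjoint paths, one for each pair. Hence
\[
\E Y_{n,k}^{2j-1}\to0,\qquad\E Y_{n,k}^{2j}\to(2j-1)!!\,\eta_k^j,\qquad\E V_{n,k}^j\to\eta_k^j.
\]
So $Y_{n,k}\to N(0,\eta_k)$ in distribution and $V_{n,k}\to\eta_k$ in probability. By Lemma~\ref{tail}, $\E(Y_n-Y_{n,k})^2=\E|V_n-V_{n,k}|\le Cr^{-2k}$. Since $\eta_k\to\eta$, letting $k\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Fix $x$ and take $a=\tanh(xn^{-1/4})$. The bound $\E L_n(x)^2=O(1)$ follows from \eqref{expansion} and Lemma~\ref{tail} with $k=0$. By Lemma~\ref{product},
\[
L_n(x)=\Pi_n\prod_{\gamma\in\mathcal P}(1+a^2\omega_\gamma)+o_\PR(1),\qquad\text{where}\quad\Pi_n=\prod_{\gamma\in\mathcal C}(1+\omega_\gamma).
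\]
The factor $\Pi_n$ does not depend on $x$. Since $|\omega_\gamma|\le1/d<1$, it is positive and
\[
\log\Pi_n=\sum_{\gamma\in\mathcal C}\omega_\gamma+O\Big(\sum_{\gamma\in\mathcal C}\omega_\gamma^2\Big),
\]
which is bounded in $L^1$ by Lemma~\ref{tail}. Finally, $a^2\sqrt n\to x^2$, so Lemma~\ref{clt} gives
\[
\sum_{\gamma\in\mathcal P}\log(1+a^2\omega_\gamma)=a^2\sqrt n\,Y_n-\left(\tfrac12+O(a^2)\right)a^4n\,V_n=x^2Y_n-\frac{\eta x^4}2+o_\PR(1).
\]
As $M_n(x)$ is tight, this proves that $L_n(x)=M_n(x)+o_\PR(1)$.
\end{proof}

\end{document}
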